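\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fr{\mathfrak r}\def\ft{\mathfrak t}
\def\fgl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}
\def\cO{\mathcal O}\def\tX{\widetilde X}\def\ot{\otimes}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{trace}
\newcommand\proof{{\noindent {\em Proof}.}\hspace{2mm}}
\newcommand\qed{{\hfill $\Box$}\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Singularities and Picard groups\\ of the varieties of reductions for $\fgl_n$}
\author{Claude}
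\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the variety of reductions for $\fgl_n$ has Picard number one for
every $n$. Its normalization is log Fano for $n\le 6$, and is not Cohen--Macaulay
for $n\ge 7$. For $n=5$ the variety itself is Fano of index $3$, with canonical
singularities. For $n\ge 8$ it is not normal.
\end{abstract}

\section{Introduction}

This paper takes up some questions of Iliev and Manivel \cite{im} on the
{\it variety of reductions} $Red(n)$, the closure in $G(n-1,\fsl_n)$ of the set of
Cartan subalgebras. After showing in \cite{severi} that $Red(3)$ is a Fano manifold,
they proved that $Red(4)$ is a normal Fano variety with canonical singularities,
of Picard number one and index $3$. For larger $n$, they asked whether $Red(n)$
is normal, and what its Picard group is \cite[Questions E and F]{im}.

Le Barbier Gr\"unewald \cite{lb} extended the construction to symmetric pairs. He
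pointed out an obstacle to the computation of the Picard group: a boundary divisor
could be swept out by a family of small orbits. Landsberg and Micha\l ek \cite{lm}
studied the points of $Red(n)$ as tensors of minimal border rank. Jelisiejew and
\v Sivic \cite{js} found the components of the varieties of commuting matrices of
size at most seven, and Jagie\l\l a and Jelisiejew \cite{jj} listed the $48$ orbits
in $Red(5)$. An open subset of $Red(n)$ is smoothly equivalent to the smoothable
component of $Hilb^n\CC^{n-1}$. Ga\l\c azka and Micha\l ek \cite{gm} recently showed
that this component is not Gorenstein for $n=10$, and they record its
Cohen--Macaulayness as an open problem.

We determine how far the theorem on $Red(4)$ extends. One part of it holds without
restriction: {\it for every $n\ge 2$, the Picard group of the normalization of
$Red(n)$ is generated by the hyperplane class} (Theorem \ref{pic}). In particular
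$Red(n)$ always has Picard number one.

The singularities, on the other hand, change abruptly between $n=6$ and $n=7$.
Recall that a normal projective variety is {\it log Fano} if it has an effective
$\QQ$-divisor $\Delta$ such that the pair is klt and $-(K+\Delta)$ is ample. Our
main result (Theorems \ref{klt} and \ref{notcm}) is that {\it the following
conditions on the normalization of $Red(n)$ are equivalent:}
\begin{enumerate}\itemsep0pt
\item {\it it is log Fano;}
\item {\it it has rational singularities;}
\item {\it it is Cohen--Macaulay;}
\item $n\le 6$.
\end{enumerate}
The variety $Red(n)$ itself is not Cohen--Macaulay for $n\ge7$ either.

As for normality, we prove that {\it $Red(5)$ is normal} (Theorem \ref{five}) and
that {\it $Red(n)$ is not normal for $n\ge 8$} (Theorem \ref{eight}). Altogether,
$Red(n)$ is a Fano variety with canonical singularities if and only if $n\le 5$.
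We have not been able to decide whether $Red(6)$ and $Red(7)$ are normal.

Both negative results come from linear sections of Segre varieties: an elliptic
curve in $\PP^2\times\PP^2$ for $n=7$, and ten points in $\PP^2\times\PP^3$ for
$n=8$. For $n=6$, six points in $\PP^2\times\PP^2$ produce a divisor of the kind
envisaged in \cite{lb}. The log Fano property is proved by comparing the weights
of a subalgebra with those of its normalizer, which avoids any classification
of orbits.

\section{Reductions for $\fgl_n$}

\subsection{Splitting an algebra}

Let $V=\CC^n$, $G=SL(V)$, $\fg=\fsl(V)$. We write $X=X_n$ for $Red(n)$, $X^0$ for
its open orbit, $\nu:\tX\to X$ for the normalization, and $H$ for the hyperplane
class. For $\fa\in X$ the space $A=\CC I\oplus\fa$ is a commutative associative
algebra, since this is a closed condition. We use $\fa$ and $A$ interchangeably.
Either $A$ has a non trivial idempotent, or $\fa$ is its maximal ideal, in which
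case we call $\fa$ {\it nilpotent}.

The discriminant $Q$ of the trace form is an invariant section of $\cO(2)$, whose
zero set is $X-X^0$. The normalizer of a Cartan subalgebra $\ft$ acts by the sign
character on both $\det\ft$ and $\det(\fg/\ft)$. So $K_{X^0}(3)$ has a nowhere
vanishing invariant section $\theta$, unique up to scalar (compare
\cite[2.4]{im}).

\begin{lemm}\label{split}
Let $n=n'+n''$ and $L=GL_{n'}\times GL_{n''}$. The natural map
$$GL_n\times_L(X_{n'}\times X_{n''})\longrightarrow X_n$$
is a local analytic isomorphism. Locally, $\theta$ and $Q$ pull back, up to units,
to the products of the corresponding sections on the factors. Every non nilpotent
point is in the image of such a map, with $n',n''>0$.
\end{lemm}

\proof If $\pi\in A$ is idempotent then $2\pi-1$ is invertible. By the implicit
function theorem, $\pi$ extends uniquely and holomorphically to the nearby algebras.
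These split into two factors, which are limits of diagonalizable algebras. This
gives the local inverse. The assertion on $\theta$ and $Q$ follows from the
uniqueness of invariant sections, since $L$ acts trivially on
$\det(\fgl_n/{\rm Lie}\,L)$. \qed

Let $D$ be the closure of the orbit of $\CC[z]/(z^2)\times\CC^{n-2}$, acting on
itself. For $n=2$ this is a conic in $\PP^2$, and $\theta$ trivializes
$K_{\PP^2}(3)$. By the lemma, at a general point of $D$ the variety $X$ is smooth,
$Q$ has order one and $\theta$ has order zero. We also write $D$ for the
corresponding divisor of $\tX$.

\subsection{Projection to a corner}\label{corner}

The following construction is a Bia\l ynicki-Birula retraction; such retractions
are used for commuting matrices in \cite{js}. Let $V=V_+\oplus V_0\oplus V_-$,
with $\dim V_+=p$ and $\dim V_-=q$. The {\it corner} of a matrix is its block in
$M=\Hom(V_-,V_+)$. Let $\Omega\subset X$ be the open set of those $\fa$ which
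project injectively to $M$, and let
$$\rho:\Omega\longrightarrow G(n-1,M)$$
be the projection. It is an affine morphism, invariant under the group $U$ of block
lower triangular unipotent matrices. A one-parameter subgroup $\CC^*$ of $PGL_n$
contracts each non empty fiber $F=\rho^{-1}(\Lambda)$ to the point $\Lambda$.
If $\rho$ is dominant, the general fibers of $\rho$ and $\rho\circ\nu$ are reduced
and equidimensional, and meet $X^0$ in a dense subset. Those of $\rho\circ\nu$
are normal.

Call $\Lambda$ {\it full} if $\Lambda V_-=V_+$ and $\Lambda$ kills no non zero
vector of $V_-$. Its stabilizer in $U$ is then trivial. A $\CC^*$-stable linear
slice to its $U$-orbit gives an isomorphism $F\simeq U\times F/U$. Indeed, an
equivariant map between affine spaces with positive weights is invertible as soon
as its differential at the origin is.

Let $\Sigma=\PP V_+\times\PP V_-^*\subset\PP M$ be the Segre variety. The next
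lemma is a form of Gale duality (see \cite{ep}).

\begin{lemm}\label{gale}
Let $n\ge3$. The corners of the primitive idempotents of a point of $F\cap X^0$
define a set $\Gamma\subset\Sigma\cap\PP\Lambda$ of $n$ points, any $n-1$ of which
span $\PP\Lambda$. If $\Lambda$ is full, every such set $\Gamma$ is obtained. If
moreover $V_0=0$, the points giving $\Gamma$ form one free orbit of
$U\rtimes\CC^*$.
\end{lemm}

\proof The $n$ corners have rank at most one and span $\Lambda$. Their sum is zero,
and this is their only relation. This proves the first claim.

Conversely, $\Gamma$ has non zero representatives $\xi_i\ot\eta_i$ of sum zero,
unique up to a common scalar. The matrix $R$ with columns $\xi_i$ has rank $p$, the
matrix $R'$ with rows $\eta_i$ has rank $q$, and $RR'=0$. So there is $g\in GL_n$
whose first $p$ rows form $R$, and such that the last $q$ columns of $g^{-1}$ form
$R'$. The corner of $gE_{ii}g^{-1}$ is $\xi_i\ot\eta_i$. If $p+q=n$, then $g$ is
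unique up to $U$, and $\CC^*$ rescales the corners with weight one. \qed

\subsection{The Picard group}

Let $T\subset B$ be the diagonal and upper triangular subgroups of $G$. A
{\it staircase} is a set $S$ of $n-1$ matrix positions, such that no index is both
a row and a column of $S$, and the rows $S_i=\{j:(i,j)\in S\}$ are totally ordered
by inclusion. Up to a permutation, it is a Young diagram. Let $\fa_S$ be the span
of the corresponding matrices $E_{ij}$.

\begin{lemm}\label{stair}
Let $n\ge3$. A $T$-fixed point $\fa\in X$ whose $B$-orbit has dimension at most one
is of the form $\fa_S$. A point $\fa_S\in X$ has a unique preimage in $\tX$.
\end{lemm}

\proof The space $\fa$ is stable under all positive root vectors, except perhaps one
simple root vector $E_{k,k+1}$. If $\fa$ contained a diagonal matrix $h\ne0$, it
would contain a root vector not commuting with $h$. So $\fa$ is spanned by
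elementary matrices, and by commutativity no index is both a row and a column.
Stability gives $S_i\subset S_{i'}$ for $i'<i$, unless $(i',i)=(k,k+1)$. If $S_k$
and $S_{k+1}$ are both non empty, then $k$ is not a column, and both are final
segments of $\{1,\ldots,n\}$. Hence $S$ is a staircase.

Now fix $N\gg0$. Give weight $N+|S_i|$ to a row index $i$, weight
$-N+\min\{|S_i|: j\in S_i\}$ to a column index $j$, and weight zero to the other
indices. Then $\fa_S$ is the part of $\fg$ of weight at least $2N$. So $\CC^*$
contracts an affine neighborhood of $\fa_S$ to that point. The preimage of this
neighborhood is an irreducible affine cone, and has only one vertex. \qed

\begin{theo}\label{pic}
For every $n\ge2$, $\Pic(\tX_n)=\ZZ H$. In particular $Red(n)$ has Picard number one.
\end{theo}

\proof We use induction, starting from $X_2=\PP^2$. At the same time we check that
every $\fa_S$ belongs to $X$ (see also \cite{lm}).

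Let $\mathcal L$ be a line bundle on $\tX_n$. Lemma \ref{split} gives a map
$\tX_{n-1}\to\tX_n$ for each splitting of $V$ into a hyperplane and a line. After
twisting by a multiple of $H$, we may assume that $\mathcal L$ is trivial on these
copies of $\tX_{n-1}$. Since $G$ is simply connected, $\mathcal L$ is
$G$-linearized. On a $T$-stable copy of $\tX_{n-1}$, its weight is the same at all
fixed points. This weight is zero, because at the diagonal Cartan subalgebra it is
invariant under the Weyl group.

Let $S$ be a staircase. Choose $(i,j)\in S$ such that $S'=S-\{(i,j)\}$ still has
nested rows. As $S'$ involves at most $n-1$ indices, there is an index $k$ that it
does not involve. Put $v=e_k+te_i$ and $\varphi=e_k^*+te_j^*$, omitting the second
term of $v$ if $i=k$, and of $\varphi$ if $j=k$. Then $v\ot\varphi$ is an
idempotent, annihilated on both sides by $\fa_{S'}$. By induction,
$$A_t=\CC I\oplus\fa_{S'}\oplus\CC\,v\ot\varphi$$
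belongs to $X$, and so does its limit $\fa_S$ at $t=\infty$. The point $A_0$ is on
a $T$-stable copy of $X_{n-1}$. The whole curve is fixed pointwise by the subtorus
on which the coordinates $i,j,k$ agree. Lift the curve to $\tX$, and write the
weight $\chi$ of $\mathcal L$ above $\fa_S$ as a vector of $\QQ^n$ of sum zero. We
find that $\chi$ is supported on $\{i,j,k\}$.

If $S$ is not a hook, we can make two choices of $(i,j)$ in different rows and
columns, with the same index $k$, not involved in $S$. If $S$ is a hook, we can
make two different choices, each with $k\in\{i,j\}$. In both cases the support of
$\chi$ has at most one element. So $\chi=0$.

The Chow groups of a variety with an action of a connected solvable group are
generated by stable subvarieties \cite[Theorem 1]{fmss}. By Lemma \ref{stair}, all
$T$-fixed points of a $B$-stable curve in $\tX$ lie above staircases. So $T$ acts
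non trivially on the curve, and $\mathcal L$ has degree zero on it. Hence
$\mathcal L$ is numerically trivial. Its pull-back to a resolution of $\tX$ is then
trivial, since this resolution is unirational, hence simply connected. By normality,
$\mathcal L$ is trivial. \qed

\section{Reductions for $\fgl_n$, $n\le 6$}

Throughout this section, $2\le n\le 6$.

\subsection{Nilpotent subalgebras}\label{nilp}

Let $x$ be a nilpotent matrix. An $\fsl_2$-triple defines a grading of $\fg$ by
$\frac12\ZZ$, in which $x$ has degree one. The part of positive degree of the
centralizer $\fc(x)$ is $\fr(x)=\fc(x)\cap[\fg,x]$. Its degrees are at least one,
unless $x$ has two Jordan blocks whose sizes differ by one. If $\fa$ is nilpotent
and $x\in\fa$ has maximal Jordan type in $\fa$, then $\fa$ is tangent to the
conjugacy class of $x$. Hence
$$x\CC[x]\subset\fa\subset\fr(x).$$

The type $(3,2,1)$ needs a closer look. Let $x$ act by
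$e_3\mapsto e_2\mapsto e_1\mapsto 0$, $f_2\mapsto f_1\mapsto 0$, $g\mapsto 0$.
An element $y\in\fr(x)$ is determined by
$$ye_3=ae_2+a'e_1+bf_2+b'f_1+cg,\quad yf_2=de_2+d'e_1+hf_1+kg,\quad yg=le_1+mf_1.$$
One of the $2\times2$ minors of $y^2$ is $(bd)^2$, and one of the $4\times 4$ minors
of $y$ is $\pm(ak-cd)(am-bl)$. Both vanish for $y\in\fa$. Replacing $y$ by $y+tx$,
we get
\begin{equation}\label{bd}
bd=km=0\qquad\hbox{on }\fa .
\end{equation}
For the type $(3,2)$ we omit $g$, and still get $bd=0$.

\begin{lemm}\label{square}
If $\fa$ is nilpotent and all squares of its elements have rank at most one, then
$\fa^3=0$, and either $\dim\fa^2V\le1$ or ${\rm codim}\ker\fa^2\le1$.
\end{lemm}

\proof By polarization, $\fa^3=0$ and $\fa^2$ is spanned by squares. Suppose
$\fa^2\neq0$. A general $x\in\fa$ has type $(3,1,\ldots,1)$, $(3,2)$ or $(3,2,1)$.
In the first case $x\fa=\CC x^2$. In the other two, $b$ or $d$ vanishes identically
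on $\fa$. Accordingly, all products $xy$ have image in ${\rm Im}\,x^2$, or all vanish
on $\ker x^2$. So one of the rational maps $x\mapsto{\rm Im}\,x^2$,
$x\mapsto\ker x^2$ has zero differential, and is constant. \qed

\subsection{The boundary and the canonical class}

\begin{prop}\label{can}
For $n\le5$, the only boundary divisor of $\tX_n$ is $D$. For $n=6$ there is exactly
one more, $E$, and
$${\rm div}\,\theta=5E,\qquad {\rm div}\,Q=D+10E.$$
In all these cases $K_{\tX}+\frac12D\sim_\QQ-2H$.
\end{prop}

\proof By Lemma \ref{split} and induction, we only need to find the divisors made
of nilpotent subalgebras, for $n\geq 3$. Consider an irreducible $G$-stable family of
these, and let $x$ be a general element of a general member.

Suppose that the largest Jordan block of $x$ has size $k\ge3$. Let $c$ be the
dimension of the centralizer of $x$ in $\fgl_n$, and $r=\dim\fr(x)$. The members
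containing $x$ lie in a Grassmannian, and form a family of dimension
$f\le(n-k)(r-n+1)$. Counting pairs $(x,\fa)$, we see that the codimension of our
family in $X$ is at least $c-1-f$. The values are:
$$\begin{array}{c|ccccccccc}
{\rm type}&(n)&(n-1,1)&32&311&42&411&33&3111&321\\ \hline
c&n&n+2&9&11&10&12&12&18&14\\
r&n-1&n&7&6&8&7&8&8&11\\
f\le&0&1&6&4&6&4&9&9&11
\end{array}$$
The last entry uses (\ref{bd}). It puts $\fa$ in one of four subspaces of dimension
$9$, so that $\fa/\langle x,x^2\rangle$ is in one of four copies of $G(3,7)$. These
subspaces are not commutative, as the coordinates $c$ and $l$ of \ref{nilp} show.
So $f<12$. In every case the codimension is at least two.

Suppose that $x^2=0$. Then $\fa\subset\Hom(V/V',V')$ for some subspace $V'$. If $d$
is the dimension of this space of maps, the family has dimension at most
$d+(n-1)(d-n+1)$, hence codimension at least $n(2n-3-d)+1$. This leaves only $n=6$
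and $d=9$.

Apply \ref{corner} with $p=q=3$. A general $\PP\Lambda=\PP^4$ meets $\Sigma$ in six
points in linear general position. By Lemma \ref{gale}, $G(5,M)\subset X_6$, and its
translates sweep out a variety of dimension $20+9$, which is a divisor. Moreover
$F/U$ is the closure of one free $\CC^*$-orbit. So over a dense open subset of
$G(5,M)$, the variety $\nu^{-1}(\Omega)$ is a product with fiber $U\times\CC$, and
$E$ is given by the vanishing of the last coordinate $t$. This coordinate and the
nine coordinates on $U$ have weight one. Let $\ell$ be a local generator of
$\cO(1)$ pulled back from $G(5,M)$. Then $Q/\ell^2$ and $\theta/\ell^3$ are
$U$-invariant, of weights $10$ and $15$. Their orders in $t$ are therefore $10$
and $15-9-1=5$. \qed

\noindent{\it Remark}. By Lemma \ref{split}, $\theta$ vanishes along a divisor for
all $n\ge6$. So the description of the boundary and of the canonical sheaf in
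\cite[Proposition 7, Theorem 8]{im} must be restricted to $n\le5$.

\subsection{A criterion for integrability}

Fix a Hermitian metric on $\cO(1)$, and consider the measure $\mu=|\theta|^2/|Q|$ on
$X^0$. By Proposition \ref{can}, and a computation on a log resolution, the pair
$(\tX,\frac12D)$ is klt if and only if $\mu$ has finite mass. Let $Z\subset X$ be
the set of points with no neighborhood of finite mass. It is closed, and stable
under $G$ and under transposition.

Given a grading $\fg=\bigoplus\fg_k$ by $\frac12\ZZ$, let $\sigma\in G$ act on
$\fg_k$ by $2^k$. For a subspace $\fb$ of $\fg$, put
$$\gr\fb=\lim_{j\to\infty}\sigma^{-j}\fb
=\bigoplus_k\frac{\fb\cap\fg_{\ge k}}{\fb\cap\fg_{>k}},\qquad
\wt\fb=\sum_kk\dim\gr_k\fb .$$

\begin{lemm}\label{crit}
Let $\fa\in Z$ be graded and contained in $\fg_{>0}$, and suppose that its
normalizer $\fn$ is contained in $\fg_{\ge0}$. Suppose that every point of $Z$ close
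to $\fa$ can be moved, by an element of $G$ close to the identity, to a point $\fb$
with $\wt\fb\ge\wt\fa$. Then $\wt\fn\ge2\wt\fa$.
\end{lemm}

\proof Use a graded complement of $\fa$ to identify a neighborhood of $\fa$ in the
Grassmannian with $\Hom(\fa,\fg/\fa)$. Let $\fm=\fg_{<0}\oplus\fm_{\ge0}$ be a graded
complement to $\fn$ in $\fg$. Let $S$ be a graded complement to the image of $\fm$
in $\Hom(\fa,\fg/\fa)$. The map
$$\fg_{<0}\times\fm_{\ge0}\times S\longrightarrow G(n-1,\fg),\qquad
(\xi,\xi',s)\mapsto\exp(\xi)\exp(\xi')s,$$
is a $\sigma$-equivariant local isomorphism. In these coordinates $X$, $X^0$ and $Z$
are products of $\fm$ with their traces on $S$.

For $\fb$ close to $\fa$ we have
$\dim\fb\cap\fg_{\ge k}\le\dim\fa\cap\fg_{\ge k}$ for all $k$. If $\wt\fb\ge\wt\fa$,
these are equalities, so $\fb\in\Hom(\fa,\fg/\fa)_{\ge0}$. This linear space is
locally stable under $\exp(\fg_{\ge0})$, and by dimension it is locally equal to
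$\exp(\fm_{\ge0})S_{\ge0}$. Hence $Z\cap S\subset S_{\ge0}$ near the origin. Note also
that $S_{\ge0}$ does not meet $X^0$, because its points are contained in $\fg_{>0}$.

Trivialize $\cO(1)$ by the Pl\"ucker coordinate of $\fa$. Then $\sigma$ multiplies
$\mu$ by $2^{-4\wt\fa}$. Contracting $\theta$ with the vector fields of $\fm$ gives a
measure $\mu_S$ on $X^0\cap S$. By the $G$-invariance of $\theta$ and $Q$, the
measure $\mu$ is locally comparable to the product of $\mu_S$ with the Lebesgue
measure of $\fm$. Since $\wt\fm=-\wt\fn$, the element $\sigma$ multiplies $\mu_S$
by $4^{-w}$, where $w=2\wt\fa-\wt\fn$.

Take a small polydisc $\|s\|\le\epsilon$ in $S$, in homogeneous coordinates. Let $K$
be its compact subset defined by $\|\sigma^{-1}s_{<0}\|\ge\epsilon$. It does not
meet $Z$, so $\mu_S(K)<\infty$. Now $\sigma^{-1}$ expands $S_{<0}$ and does not expand
$S_{\geq0}$. So the sets $\sigma^jK$, $j\ge0$, cover the complement of $S_{\ge0}$ in
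the polydisc. If $w>0$, the mass of the polydisc is at most
$\sum_j4^{-jw}\mu_S(K)<\infty$. This contradicts $\fa\in Z$. \qed

\subsection{The log Fano property}

The pair below is an analogue of the one formed by the Hilbert scheme of a surface
and half its boundary, which governs the singularities studied by Scala \cite{sc}.

\begin{theo}\label{klt}
For $n\le6$ the pair $(\tX_n,\frac12D)$ is klt. Hence $\tX_n$ is log Fano, has
rational singularities, and is Cohen--Macaulay.
\end{theo}

\proof The consequences follow from Proposition \ref{can} and
\cite[Theorems 5.22 and 5.10]{km}. Suppose that $Z\neq\emptyset$. By induction and
Lemma \ref{split}, all its members are nilpotent. In each of the two cases below we
contradict Lemma \ref{crit}.

\smallskip\noindent{\it First case: some member of $Z$ contains an element $x$ whose
square has rank at least two.} Choose $x$ of maximal Jordan type among all such
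elements, and use the grading of \ref{nilp}. The possible types are listed below.
None has two parts differing by one, so every member of $Z$ containing $x$ lies in
$\fr(x)\subset\fg_{\ge1}$. Choose such a member $\fa$ of minimal weight, and replace
it by $\gr\fa$.

A member of $Z$ close to $\fa$ contains an element close to $x$. By maximality it
is conjugate to $x$, by an element of $G$ close to the identity. So the last
hypothesis of Lemma \ref{crit} holds. The map ${\rm ad}\,x:\fn\to\fa$ has degree one,
and its kernel is in $\fc(x)$. Hence $\fn\subset\fg_{\ge0}$ and
$$\wt\fn\le\wt\fc(x)+\wt\fa-(n-1).$$
The representation theory of $\fsl_2$ gives $\wt\fc(x)=\frac12\dim Gx$. We obtain
$\wt\fn<2\wt\fa$ from the following table.
$$\begin{array}{c|cccccccc}
{\rm type}&4&5&41&6&51&411&42&33\\ \hline
\frac12\dim Gx-(n-1)&3&6&5&10&9&7&8&7\\
\wt\fa\ge&6&10&7&15&11&8&9&8
\end{array}$$
The first six lower bounds only use $x\CC[x]\subset\fa\subset\fg_{\ge1}$. For the
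type $(4,2)$ this gives $\wt\fa\geq8$, and equality would force $\dim\fa_1=3$ and
$\dim\fa_2=1$. That is impossible, since multiplication by $x$ has a one-dimensional
kernel on $\fr(x)_1$. For the type $(3,3)$, we have $\fa=\fa_1\oplus\fa_2$ and
multiplication by $x$ embeds $\fa_1$ in $\fa_2$. So $\dim\fa_2\ge3$.

\smallskip\noindent{\it Second case: all squares have rank at most one.} Among the
members of $Z$ for which ${\rm codim}\ker\fa^2$ is maximal, keep those for which
$\dim\fa V$ is maximal. They form an open subset $Z'$ of $Z$. On $Z'$ the dimension
of $\fa^2V$ is constant and at most one. This follows from Lemma \ref{square} if the
maximal codimension is at least two, and otherwise from the stability of $Z$ under
transposition.

Fix a grading $V=V_0\oplus V_1\oplus V_2$, with $h_i=\dim V_i$, such that some
$\fa\in Z'$ has $\fa V=V_1\oplus V_2$ and $\fa^2V=V_2$. Choose such an $\fa$ of
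minimal weight. We may replace it by $\gr\fa$, which changes neither $\fa^2$ nor
$\fa V$. The flag $\fa^2V\subset\fa V$ varies continuously on $Z'$ and is preserved by
$\fn$. So Lemma \ref{crit} applies. Since $n\le6$,
$$\kappa:=2(n-1)-h_1(n-h_1)>0 .$$
If $V_2=0$, then $2\wt\fa-\wt\fn=\kappa$ and we are done.

Let $h_2=1$. Let $d\ge1$ be the dimension of $\fa_2\subset\fg_2=V_0^*$, and let
$K\subset V_0$ be its kernel, of dimension $k=h_0-d$. Write elements of $\fg_1$ as
$y=(y',y'')\in\Hom(V_0,V_1)\oplus V_1^*$. Then $\xi\in\fg_1$ is in $\fn$ if and only if
\begin{equation}\label{norm}
(y''\xi'-\xi''y')|_K=0\qquad\hbox{for all }y\in\fa_1 .
\end{equation}
If this linear system has rank $r$, then
$$w:=2\wt\fa-\wt\fn=\kappa+r-2k .$$
The forms $y''$ span a space of dimension $s\ge1$, and $r\ge sk$. If $s\ge2$, then
$w>0$. If $s=1$, then
$$w\ge\kappa-k=(n-h_0h_1)+(d-1),$$
which is positive unless $n=h_0h_1=6$ and $d=1$. In that case the $y\in\fa_1$ with
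$y''=0$ form a space of dimension three. By commutativity, they map $V_0$ to a fixed
hyperplane of $V_1$, of dimension at most two. As $V_0/K$ is a line, one of them does
not vanish on $K$. It contributes to (\ref{norm}) an equation in $\xi''$ alone. So
$r\ge k+1$, and again $w>0$. \qed

\begin{coro}\label{gor}
For $n\le5$, $\tX_n$ has canonical singularities and $K=-3H$. The canonical divisor
of $\tX_6$ is not $\QQ$-Cartier.
\end{coro}

\proof For $n\le5$, the divisor $K=-3H$ is Cartier, so klt implies canonical. For
$n=6$ we have $K=-3H+5E$. If it were $\QQ$-Cartier, then by Theorem \ref{pic} the
classes of $D$ and $E$ would be proportional. This would give a non constant
invertible function on $X^0$, hence on $G$. \qed

\section{Reductions for $\fgl_5$}

\begin{theo}\label{five}
The variety $Red(5)$ is normal. It is a rational Fano variety of dimension $20$ and
index $3$, with Picard group $\ZZ H$ and canonical singularities.
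\end{theo}

Given Theorem \ref{pic} and Corollary \ref{gor}, only normality and rationality need
a proof. The non normal locus is closed and $G$-stable, so it is enough to look at
$B$-fixed points. By Lemma \ref{stair} and transposition there are three to consider:
a column, a hook and a square. Rationality will come from the last one.

\subsection{The column}

Here $V$ is a cyclic $A$-module. This is an open condition, and the choice of a cyclic
vector identifies $A$ with $V$. An algebra of rank five is determined by the traceless
parts of the products of its traceless elements. So near our point, $X$ is smoothly
equivalent to the closure $\mathcal B\subset S^2(\CC^4)^*\ot\CC^4$ of the
$GL_4$-orbit of the structure constants of the algebra $\CC^5$.

Bhargava \cite{bh} associates an algebra of rank five with any element of
$\CC^4\ot\Lambda^2\CC^5$, compatibly with the action of $GL_4$. Its structure
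constants in $S^2(\CC^4)^*\ot\CC^4$ are $SL_5$-invariants of degree five, and for a
general element the algebra is isomorphic to $\CC^5$. The next proposition thus shows
that $\cO(\mathcal B)$ is the whole ring of invariants. Hence $\mathcal B$ is normal.

\begin{prop}
The ring of $SL_5$-invariants of $\CC^4\ot\Lambda^2\CC^5$ is generated by its part of
degree five, and this part is an irreducible $GL_4$-module.
\end{prop}

\proof By the first fundamental theorem, the invariants are spanned by contractions
encoded by five-valent graphs. Each vertex is a volume form $\varepsilon$. Each edge
is labelled by a linear combination of the four bivectors, and the contraction is
multilinear in the labels. Call a vertex with two loops a {\it leaf}, and any other
vertex {\it inner}. A leaf is a covector $q(R,R')=\varepsilon(R,R',\cdot)$, symmetric
in its labels, and $R\,q(R,R)=0$. Among graphs of a given degree, call one
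{\it simpler} than another if it has fewer inner vertices, or as many and more loops.

Suppose that two edges at an inner vertex have the same label $R$. Use the Pfaffian
identity
$$R^{iu}R^{jw}-R^{ju}R^{iw}=R^{ij}R^{uw}-{\rm const}\cdot\varepsilon^{ijuwm}q(R,R)_m,$$
where $i,j$ are ends of the two edges at that vertex. The left side gives twice the
graph. In the last term, the product of the two volume forms expands into Kronecker
symbols, and our inner vertex is replaced by a leaf. The middle term has more loops
if neither edge was a loop. If one was, it equals minus the original graph. So,
modulo simpler graphs, a graph is alternating in the labels at any inner vertex.

The inner vertices of a connected component span a connected subgraph. So the graph is
alternating in the labels of all the edges meeting them, and vanishes modulo simpler
graphs if there are at least five such edges. Otherwise there is at most one inner
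vertex in the component. If there is one, it has a loop and three edges ending at
leaves. By polarization we may assume that one of these leaves is $q(R,R)$. We can
evaluate our alternating form on a basis which puts $R$ on the edge to this leaf, and
we get zero again.

By induction, the ring is generated by the connected graphs without inner vertex.
These are the invariants $q(R_1,R_2)R_3\,q(R_4,R_5)$. They span a quotient of
$$\Lambda^2(S^2\CC^4)\ot\CC^4=S_{41}\CC^4\oplus S_{32}\CC^4\oplus S_{311}\CC^4.$$
They vanish when only two labels occur, by skew-symmetry and the identities
$R\,q(R,R)=0$ and $R'q(R,R)+2R\,q(R,R')=0$. So only $S_{311}\CC^4$ remains. \qed

\subsection{The hook}\label{hook}

We use \ref{corner} with $V_0=0$, $V_-=\langle g_1,g_2\rangle$ and
$V_+=\CC s\oplus W$, where $\dim W=2$. The map $\rho$ is dominant by Lemma \ref{gale},
since a general $\PP\Lambda$ meets $\Sigma$ in a twisted cubic. Our point $\fa$ is the
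space of maps in $M$ sending $g_2$ to $\CC s$.

\begin{prop}
Near $\fa$, the variety $X_5$ is the product of a smooth variety with the cone over
$G(2,6)$.
\end{prop}

\proof A nearby algebra is spanned by $I$ and by matrices
$$\begin{pmatrix}\alpha(x)&\bar x\\ \gamma(x)&\beta(x)\end{pmatrix},
\qquad \beta_{11}(x)=0,$$
depending linearly on $x\in V_+\oplus\CC t$. We restrict to the slice where, for
$y\in V_+$,
$$\bar yg_1=y,\quad\bar yg_2=Ny,\quad\bar tg_1=0,\quad\bar tg_2=s,\quad
\beta_{21}(y)=\beta_{22}(y)=0.$$
Here $N:V_+\to W$ is given by $\xi=N|_W\in\fsl(W)$ and $z=Ns\in W$. This slice has
codimension nine. It is transverse to the nine directions given by $\Hom(\CC s,W)$,
$\Hom(\CC g_2,\CC g_1)$ and $\Hom(V_+,V_-)$. So its intersection $Y$ with $X$ has pure
dimension $11$, and each local component of $Y$ dominates the space of pairs $(\xi,z)$.

Put $f=\beta_{12}$, $c=\beta_{21}(t)$, $c'=\beta_{22}(t)$. By commutativity,
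$\alpha(x)\bar y+\bar x\beta(y)$ is symmetric in $x,y$. Applied to $g_1$, this says that
$\alpha(t)=cN$ and that $x\circ y=\alpha(x)y$ is a commutative product on $V_+$. Applied
to $g_2$, it gives, for $x,y\in V_+$,
\begin{equation}\label{eqs}
y\circ s=(cN^2-c'N-f(t))y,\qquad x\circ Ny-y\circ Nx=f(x)y-f(y)x.
\end{equation}
Identify $\Lambda^2W$ with $\CC$. For $w,w'\in W$ write
$$w\circ w'=m(w)w'+(w\wedge\zeta w')s,\qquad m(w)\in{\rm End}(W),\quad\zeta\in\fsl(W).$$
By symmetry, $m$ is determined by its traceless part $m_0\in\Hom(W,\fsl(W))$. Put
$\kappa=-c\det\xi-f(t)$. The second equation of (\ref{eqs}), for the pair $(w,s)$,
determines $f(s)$ and gives $f(w)=w\wedge\zeta z$. It also gives the first of the
following equations, and the pair $(w,w')$ gives the other two:
\begin{equation}\label{six}
m_0(z)=\kappa\xi,\qquad\tr(\xi\zeta)=0,\qquad\Phi(w)w'=\Phi(w')w,
\end{equation}
where $\Phi(w)=[\xi,m_0(w)]+(w\wedge z)\zeta$.

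Thus $\alpha$ and $\beta$ are polynomials in $\xi,z,\zeta,m_0,\kappa,c,c'$. The diagonal
blocks of the commutators express $\bar x\gamma(y)-\bar y\gamma(x)$ and
$\gamma(x)\bar y-\gamma(y)\bar x$ in terms of $\alpha,\beta$. For $N=0$, the vanishing
of the first expression forces $\gamma|_{V_+}=0$, and that of the second then forces
$\gamma(t)=0$. So near $\fa$, the block $\gamma$ is a holomorphic function of the same
parameters, and these embed $Y$.

Let $\CC^5=\fsl(W)\oplus W$ and $\pi=\xi+z\in\CC^5$. Identify $\Lambda^2\fsl(W)$ with
$\fsl(W)$ by the bracket, and $l\wedge w_0$ with the map $w\mapsto(w\wedge w_0)l$. Then
$\omega=(\zeta,m_0,\kappa)$ is an element of $\Lambda^2\CC^5$. The equation
$\pi\wedge\omega=0$ reads
$$m_0(z)=\kappa\xi,\qquad\tr(\xi\zeta)=0,\qquad\Phi=0.$$
For $\pi\ne0$ its solutions form a space of dimension four. For $z\wedge\xi z\ne0$, the
six linear equations (\ref{six}) in $\omega$ are independent: the first three are
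independent in $m_0$ and do not involve $\zeta$, and the last three are independent in
$\zeta$. So they define the same space.

Hence $(\pi,\omega)\in\CC^5\oplus\Lambda^2\CC^5=\Lambda^2\CC^6$ is decomposable on $Y$.
We have embedded $Y$ in the product of $\CC^2$ with the cone over $G(2,6)$. This product
is normal of dimension $11$, so the two germs are equal. \qed

The proof also shows that for general $\Lambda\in G(4,M)$, the cone $F/U$ is a vector
space of dimension six, whose coordinates have weight one.

\subsection{The square}

Now let $p=q=2$ and $\dim V_0=1$. Our point is $\fa=M$, and $\Omega\simeq U\times\Omega/U$
is an affine neighborhood of it, with $\dim U=8$.

\begin{prop}
We have $\Omega/U\simeq\CC^{12}$, hence $\Omega\simeq\CC^{20}$.
\end{prop}

\proof In a member of $\Omega$, let $u(x)\in\Hom(V_0,V_+)=V_+$ and
$v(x)\in\Hom(V_-,V_0)=V_-^*$ be blocks of the element with corner $x$. Then
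$\bar u=\xi\wedge u(\xi\ot\eta)$ and $\bar v=\eta\wedge v(\xi\ot\eta)$ are forms of
bidegrees $(2,1)$ and $(1,2)$ on $\Sigma=\PP^1\times\PP^1$. They are the classes of $u$
and $v$ modulo the translations induced by $U$.

The map $(\bar u,\bar v):\Omega/U\to\CC^6\times\CC^6$ is dominant. Indeed, two general
curves of these bidegrees meet in five points, and Lemma \ref{gale} gives a
corresponding Cartan subalgebra. Its primitive idempotents have rank one, so $\bar u$
and $\bar v$ vanish at the five points. If $\bar u$ were zero, then after conjugation
$u=0$, and all the idempotents would kill $V_0$, which is absurd. Likewise
$\bar v\neq 0$. So $\bar u$ and $\bar v$ are equations of the two curves, and they can
be rescaled independently.

Now use the coarser decomposition $V=(V_+\oplus V_0)\oplus V_-$. Its projection to the
corner is given on $\Omega$ by $v$. By the end of \ref{hook}, the general fiber modulo
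the unipotent group is a vector space of dimension six. The coefficients of $\bar u$
have weight one, so they are linear forms on it. By dominance they are independent.
Hence a regular function on $\Omega/U$ is a polynomial in $\bar u$ with coefficients
rational in $v$, and by $U$-invariance, rational in $\bar v$. By transposition we get
$$\cO(\Omega/U)\subset\CC(\bar v)[\bar u]\cap\CC(\bar u)[\bar v]=\CC[\bar u,\bar v].$$
This proves the proposition, and Theorem \ref{five}. \qed

\section{Reductions for $\fgl_7$ and $\fgl_8$}

\subsection{An elliptic curve}

\begin{theo}\label{notcm}
For $n\ge7$, neither $Red(n)$ nor its normalization is Cohen--Macaulay.
\end{theo}

By Lemma \ref{split} we may assume that $n=7$. We use \ref{corner} with $p=q=3$ and a
general $\Lambda\in G(6,M)$. The curve $C=\Sigma\cap\PP\Lambda$ is a smooth sextic of
genus one which spans $\PP\Lambda$, and each projection embeds it as a plane cubic.
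By Lemma \ref{gale}, a general set $\Gamma$ of seven points of $C$ comes from a Cartan
subalgebra. So $\rho$ is dominant, and $F$ has pure dimension $42-18=24$.

Write the points of $C$ as $\xi\ot\eta$, and let $\mathcal Q$ be the rank two bundle on
$C$ with fibers $V_+/\CC\xi$. For $\fa\in F$, define $u:\Lambda\to V_+$ and
$v:\Lambda\to V_-^*$ as in the previous proof. Then $u(\xi\ot\eta)$ modulo $\xi$ is a
section $\bar u$ of $\mathcal Q(1,1)$. We define $\bar v$ dually. For a Cartan
subalgebra, both sections vanish on $\Gamma$.

\begin{lemm}\label{null}
If $\bar u=\bar v=0$, then $\fa$ belongs to the orbit $U\Lambda$.
\end{lemm}

\proof We first note that a linear map $\varphi:\Lambda\to V_-$ such that
$x\varphi(y)=y\varphi(x)$ for all $x,y$ is zero. Indeed, for distinct $x,y\in C$ the two
sides lie on different lines, so both vanish. Letting $x$ vary, we get $\varphi(y)=0$.
The dual statement holds as well.

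Since $\bar u=0$, the map $u$ defines a section of $\cO_C(0,1)$, that is, a vector
$z\in V_-$. So $u(x)=xz$. The same applies to $v$, and after conjugating by $U$ we
have $u=v=0$.

Let $\tilde x\in A$ be a linear lift of $x\in\Lambda$, with diagonal blocks $\alpha(x)$
on $V_+$ and $\beta(x)$ on $V_-$. Then $\alpha(x)y+x\beta(y)$ is symmetric. For distinct
points $x=\xi\ot\eta$ and $y=\xi'\ot\eta'$ of $C$, this implies
$\alpha(x)\xi'\in\langle\xi,\xi'\rangle$. The quadratic form
$\xi'\mapsto\det(\alpha(x)\xi',\xi',\xi)$ vanishes on a smooth cubic, hence identically.
So $\alpha(x)\in\CC I\oplus\xi\ot V_+^*$. Modulo scalars, $\alpha$ is thus a section of
$\cO_C(0,1)\ot V_+^*$. This means that $\alpha(x)\equiv xN$ for some
$N\in\Hom(V_+,V_-)$.

Conjugating by $\exp(N)$ and subtracting scalars from the lifts, we get $\alpha=0$. The
first block row of $\tilde x$ is now $(0,0,x)$. By commutativity and our first remark,
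its last block row is zero. Dually, its first block column is zero. So
$\tilde x=x+w(x)\pi_0$, where $\pi_0$ is the projector to $V_0$. Then
$\tilde x^2=w(x)^2\pi_0$ is an element of $A$ with zero corner, hence a scalar. Thus
$w=0$. \qed

\noindent{\it Proof of Theorem \ref{notcm}}. The bundle $\mathcal Q$ has degree three,
is globally generated, and its dual has no non zero section. As $C$ has genus one, its
quotient line bundles have degree at least two. So the line subbundles of
$\mathcal Q(1,1)$ have degree at most seven, and a non zero section has a zero scheme
of length at most seven.

Since $X^0$ is dense in $F$, this length is exactly seven wherever $\bar u\neq0$. Over
this reduced open subset of $F$, the zero schemes therefore form a flat family. The
same holds for $\bar v$, and the two families agree on $X^0$. By Lemma \ref{null}, we
obtain a dominant $\CC^*$-invariant morphism
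$$F-U\Lambda\longrightarrow Sym^7C\longrightarrow J=\Pic^7(C).$$
The set $U\Lambda$ is closed, of dimension $15$, so it has codimension $9$ in $F$.

Let $F'$ be either $F$ or the corresponding fiber in $\tX$, and let $F''\subset F'$ be
the preimage of $F-U\Lambda$. Then $P=F''/\CC^*$ is an open subset of a projective
scheme, with complement of codimension at least two, and it dominates $J$. So there is
a smooth complete curve $C'$ mapping to $P$ and onto $J$. The injection
$H^1(J,\cO)\to H^1(C',\cO)$ factors through $H^1(P,\cO)$, which is the part of weight
zero of $H^1(F'',\cO)$. Hence $H^1(F'',\cO)\ne0$.

If $X$ or $\tX$ were Cohen--Macaulay, the general fiber $F'$ would be so too. As $F'$ is
affine and $F'-F''$ has codimension at least three, we would get $H^1(F'',\cO)=0$. \qed

\subsection{Ten points}

\begin{theo}\label{eight}
For $n\ge8$, the variety $Red(n)$ has points with at least $45$ analytic branches.
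In particular it is not normal.
\end{theo}

\proof By Lemma \ref{split} we may assume that $n=8$. Take $p=3$ and $q=4$. The Segre
variety $\Sigma\subset\PP^{11}$ has dimension five and degree ten. A general
$\PP\Lambda=\PP^6$ meets it in ten points in linear general position. By Lemma
\ref{gale}, each of the $\binom{10}{8}=45$ subsets of eight points comes from a Cartan
subalgebra. So $F\cap X^0$ is a disjoint union of $45$ non empty open subsets.

The general fiber $\nu^{-1}(F)$ therefore has at least $45$ irreducible components.
Since it is normal, they are disjoint. Each is closed and $\CC^*$-stable, so it contains
a point above $\Lambda$. Thus $\nu^{-1}(\Lambda)$ has at least $45$ points. \qed

This leaves two cases of \cite[Question E]{im}.

\medskip\noindent{\it Question}. Are $Red(6)$ and $Red(7)$ normal?

\begin{thebibliography}{99}

\bibitem{bh} M. Bhargava, {\it Higher composition laws IV: The parametrization of
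quintic rings}, Ann. of Math. {\bf 167} (2008), 53--94.

\bibitem{ep} D. Eisenbud, S. Popescu, {\it The projective geometry of the Gale
transform}, J. Algebra {\bf 230} (2000), 127--173.

\bibitem{fmss} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, {\it Intersection
theory on spherical varieties}, J. Algebraic Geom. {\bf 4} (1995), 181--193.

\bibitem{gm} M. Ga\l\c azka, M. Micha\l ek, {\it Non-Gorenstein singularities of the
smoothable component of the Hilbert scheme}, arXiv:2612.28277.

\bibitem{severi} A. Iliev, L. Manivel, {\it Severi varieties and their varieties of
reductions}, arXiv:math/0306328.

\bibitem{im} A. Iliev, L. Manivel, {\it Varieties of reductions for $\fgl_n$},
arXiv:math/0501329.

\bibitem{jj} J. Jagie\l\l a, J. Jelisiejew, {\it Classification and degenerations of
small minimal border rank tensors via modules}, arXiv:2409.06025.

\bibitem{js} J. Jelisiejew, K. \v Sivic, {\it Components and singularities of Quot
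schemes and varieties of commuting matrices}, J. reine angew. Math. {\bf 788} (2022),
129--187.

\bibitem{km} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{lm} J.M. Landsberg, M. Micha\l ek, {\it Abelian tensors}, arXiv:1504.03732.

\bibitem{lb} M. Le Barbier Gr\"unewald, {\it The variety of reductions for a reductive
symmetric pair}, arXiv:1005.0746.

\bibitem{sc} L. Scala, {\it Singularities of the isospectral Hilbert scheme},
arXiv:1510.03071.

\end{thebibliography}

\end{document}
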